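# Exact entanglement spectra of Walker-Wang models in the bulk and at a boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement entropy of a topological ground state has a constant term that reflects the excitations of the phase. We determine the complete entanglement spectrum of Walker-Wang ground states on the 3-sphere and the 3-ball. The result holds for every unitary premodular input, every boundary given by an enriched fusion category, and regions of any topology, including knotted and linked ones. As part of this, we prove the conjecture of Bridgeman, Brown and Elman on the connected $\mathcal S$-matrix, and evaluate in general the two boundary entropy diagnostics that they computed in special cases.

## I. Introduction

Topological phases can be recognized from the entanglement of a single ground state. In (2+1) dimensions, the entropy of a disc falls below the area law by the logarithm of the total quantum dimension of the anyons [1, 2].

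Walker-Wang models [3] allow the same question to be posed exactly in (3+1) dimensions. Their input is a premodular category $\mathcal C$, and their bulk particles form its Müger center. Boundaries can be built from commutative algebras in $\mathcal C$ or, more generally, from fusion categories enriched over $\mathcal C$ [4–6]. The boundary particles then form the enriched center [5, 6].

Bulk entropies have been computed for modular and symmetric inputs [7, 8] and for twisted $\mathbb Z_n$ theories [9]. Building on Ref. [10], Ref. [9] also reduced general closed interfaces to the sphere and the torus, assuming that the constant term depends only on the intrinsic topology of the interface. The entanglement bootstrap studies knotted regions and boundaries starting from axioms on the entropy [11].

Kim and Brown introduced two diagnostics, $\Delta_\bullet$ and $\Delta_\circ$, that detect point-like and loop-like excitations at a boundary [12]. The work closest to ours is that of Bridgeman, Brown and Elman [13]. They expressed the bulk diagnostic $\delta$ through a connected $\mathcal S$-matrix and conjectured its value, which they confirmed for four families of categories. They found the boundary diagnostics for the trivial algebra, and for multiplicity-free algebras in symmetric categories and in two pointed cases. The general boundary problem was left open.

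Here we solve both problems, and obtain all Schmidt coefficients and their multiplicities for regions of any topology. The proof has three steps. First, the connected $\mathcal S$-matrix is a multiple of a partial isometry. Second, uniqueness of the ground state makes the spectrum flat up to known weights, and makes the Schmidt vectors an irreducible representation of the diagrams near the interface. Third, irreducibility lets us replace a knotted handle of a region by an unknotted one, so that handles can be removed one at a time.

#### Overview

Section II collects the algebraic input, Section III defines the models, and Section IV defines the regions and diagnostics. Sections V and VI treat the bulk and the boundary, and Section VII discusses the scope of the results. Supporting lemmas are proved in Appendices A and B.

### A. Summary of results

| Setting | Result |
|---|---|
| Bulk | $\delta=\log\mu_{\mathcal E}$ |
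| Any boundary $(\mathcal X,\Phi)$ | $\Delta_\bullet=\log\mu_{\mathcal F'}$ and $\Delta_\circ=\log(\mu_{\mathcal C}/\mu_{\mathcal F})$ |
| Any algebra boundary $A$ | $\Delta_\bullet=\log(\mu_{\mathcal C}\,d_{A_{\mathcal E}}/d_A^2)$ and $\Delta_\circ=\log d_{A_{\mathcal E}}$ |
| Closed interface of genus $g$ | $\gamma=\log\mu_{\mathcal C}-g\log(\mu_{\mathcal C}/\mu_{\mathcal E})$ |
| Genus $g$, with $b\ge1$ boundary circles | $\gamma=b\log\mu_{\mathcal X}-(b-1)\log\mu_{\mathcal F}-g\log(\mu_{\mathcal C}/\mu_{\mathcal E})$ |

**Table I.** Here $\mu$ is the squared total quantum dimension, $\mathcal E$ is the Müger center, and $A_{\mathcal E}$ is the part of $A$ in $\mathcal E$. The category $\mathcal F$ is the image of $\mathcal C$ in the Drinfeld center of $\mathcal X$, and $\mathcal F'$ is the category of boundary particles. Each component of the interface contributes $-\gamma$ to the entropy.

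The first row of Table I is the conjecture of Ref. [13]. The third row contains all the Walker-Wang boundary values found there.

## II. Preliminaries

All fusion categories are unitary and carry their canonical spherical structure; see Refs. [14, 15] for background. Fusion multiplicities are allowed. Sums over a category run over its simple objects. We write

$$
\mu_{\mathcal C}=\sum_a d_a^2,\qquad 
\Omega_{\mathcal C}=\frac1{\mu_{\mathcal C}}\sum_a d_a\,a,\qquad 
S[\mathcal C]=\log\mu_{\mathcal C}-\sum_a\frac{d_a^2}{\mu_{\mathcal C}}\log d_a .
$$

In the fusion ring,

$$
y\,\Omega_{\mathcal C}=\Omega_{\mathcal C}\,y=d_y\,\Omega_{\mathcal C}. \tag{1}
$$

**Definition 1 (Müger center).** An object of a premodular category $\mathcal C$ is *transparent* if its double braiding with every object is the identity. These objects form the Müger center $\mathcal E$. A simple $z\in\mathcal E$ has twist $\theta_z=\pm1$.

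**Definition 2 (Connected $\mathcal S$-matrix).** For simple $c$, let $L_c=\bigoplus_a\mathrm{Hom}(c,a\otimes\bar a)$. On the summand $a$, use the inner product $\langle f',f\rangle=\mathrm{tr}(f'^\dagger f)/(d_a\sqrt{d_c})$. Let $\kappa_{ba}:a\otimes\bar a\to b\otimes\bar b$ be the clasp, in which an $a$ cap is hooked once through a $b$ cup. For $f$ in summand $a$ and $f'$ in summand $b$, set

$$
\langle f',\mathcal S_cf\rangle=\mu_{\mathcal C}^{-1/2}\,\mathrm{tr}(f'^\dagger\kappa_{ba}f). \tag{2}
$$

The trace is a Hopf link whose rings are joined by a $c$ strand, normalized as in Ref. [13]. Up to normalization, the $\mathcal S_c$ are the blocks of Lyubashenko's $S$-transformation [16].

Joining the two legs of $f$ around a hole identifies $L_c$ with the diagrams in a thickened annulus that have one external leg $c$. Let $m_z$ insert a $z$ loop around the hole. These operators represent the fusion ring, so by Eq. (1) the operator

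$$
P_c=\frac1{\mu_{\mathcal E}}\sum_{z\in\mathcal E}d_z\,m_z
$$

is idempotent.

**Definition 3 (Boundary data [4–6]).** A *boundary* for $\mathcal C$ is a fusion category $\mathcal X$ with a unitary braided functor $\Phi:\mathcal C\to\mathcal Z(\mathcal X)$ to its Drinfeld center. We do not assume that $\Phi$ is full. The summands of the objects $\Phi a$ form a full fusion subcategory $\mathcal F\subset\mathcal Z(\mathcal X)$. Its centralizer $\mathcal F'$ is the *enriched center*. Müger's dimension formulas [17] give

$$
\mu_{\mathcal F}\,\mu_{\mathcal F'}=\mu_{\mathcal X}^2. \tag{3}
$$

The boundaries of Ref. [13] come from connected, commutative, unitary Frobenius algebras $A\in\mathcal C$. For these, $\mathcal X$ is the category of $A$-modules and $\Phi a=a\otimes A$. Every module is a summand of some $\Phi a$, and $\mu_{\mathcal X}=\mu_{\mathcal C}/d_A$ [18]. We write $A_{\mathcal E}$ for the largest transparent subobject of $A$.

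We use two known facts about rings labeled by $\Omega$.

**Lemma 1 (Traps).**

(a) An $\Omega_{\mathcal C}$ ring around an object of $\mathcal C$ projects onto its largest transparent subobject. This is the premodular trap of Ref. [13].

(b) Let $y\in\mathcal Z(\mathcal X)$. Surrounding a vertex in $\mathrm{Hom}_{\mathcal X}(1,y)$ by an $\Omega_{\mathcal X}$ ring, which crosses $y$ by the half-braiding, projects onto $\mathrm{Hom}_{\mathcal Z(\mathcal X)}(1,y)$ [19].

**Lemma 2.** For every premodular $\mathcal C$,

$$
\mathcal S_c^\dagger\mathcal S_c=d_c\,\mu_{\mathcal E}\,P_c .
$$

The object $K=\bigoplus_c c^{\oplus\,\mathrm{rank}\,\mathcal S_c}$ is self-dual, and $d_K=\mu_{\mathcal C}/\mu_{\mathcal E}$.

*Proof.* See Appendix A. ∎

**Lemma 3.** For every boundary,

$$
\frac{\mu_{\mathcal C}}{\mu_{\mathcal F}}=\sum_{z\in\mathcal E}d_z\dim\mathrm{Hom}_{\mathcal Z(\mathcal X)}(1,\Phi z).
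$$

For an algebra boundary, this number equals $d_{A_{\mathcal E}}$.

*Proof.* See Appendix A. ∎

### A. Examples

For a finite group $G$, the category $\mathcal C=\mathrm{Rep}(G)$ has $\mathcal E=\mathcal C$. The algebra of functions on $G/H$ gives the boundary $\mathcal X=\mathrm{Rep}(H)$, with $\mathcal F\simeq\mathrm{Rep}(H)$.

Our second example lies outside all the families solved in Ref. [13]. Let $\mathcal C_{28}$ be the integer-spin part of $SU(2)_{28}$. It has rank 15, and its Müger center consists of the spins $0$ and $14$, both of dimension one. The conformal embedding into $(G_2)_1$ gives an algebra $A=0\oplus5\oplus9\oplus14$ [18]. Here $d_{A_{\mathcal E}}=2$ and $2\mu_{\mathcal C_{28}}/d_A^2=(5+\sqrt5)/2$.

## III. Loop-gas models in (3+1) dimensions

### A. Bulk

Let $M=S^3$. A *diagram* is a ribbon graph in $M$ labeled by objects and morphisms of $\mathcal C$. The *local relations* are isotopy and the identities of $\mathcal C$ applied inside balls. They reduce a diagram $\ell$ to a multiple $\mathrm{ev}(\ell)$ of the empty diagram.

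The lattice $\Gamma$ is the 1-skeleton of a polyhedral cell decomposition of $M$. A vertex carries the Hilbert space $\bigoplus\mathrm{Hom}(1,x_1\otimes\dots\otimes x_k)$ with inner product $f'^\dagger f$. The sum is over simple labels of its edges, and the two ends of each edge are constrained to agree. In an orthonormal basis of labelings $\ell$, the ground state is

$$
\psi(\ell)\propto\mathrm{ev}(\ell)\prod_{e}\sqrt{d_{x_e}}. \tag{4}
$$

As in Refs. [2, 13], the label of an edge is visible from both sides of a cut through it.

### B. Boundaries

Let $M=B^3$. A diagram now also includes a planar graph on $\partial M$ labeled by $\mathcal X$. A ribbon $a$ may end on one of its vertices, where it is read as $\Phi a$. We evaluate a diagram by flattening it onto $\partial M$ and using half-braidings at the crossings. Edges and vertices of $\Gamma$ in $\partial M$ take their labels in $\mathcal X$, and Eq. (4) is unchanged [4–6].

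In both settings, combinations of labelings are the same as diagrams in a thin neighborhood of $\Gamma$, modulo local relations there. The plaquette terms require invariance under pulling a strand across a face. We need only the uniqueness of the ground state, in the following form.

**(U)** *A linear functional on labelings that is invariant under pulling a strand across any face is a multiple of* $\mathrm{ev}$.

To see this, identify the neighborhood of $\Gamma$ with the complement of the dual graph. Diagrams and local relations can be moved off the dual graph. A generic isotopy meets it only when one strand crosses one dual edge, that is, passes across a face. The functional therefore extends to all diagrams in $M$ and respects the local relations, so it is fixed by its value on the empty diagram.

## IV. Entropy diagnostics

### A. Regions

A *region* $R\subset M$ is separated from its complement $R^c$ by a properly embedded surface $\Sigma$, the *interface*. The interface may be disconnected, knotted or linked.

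On the lattice, we require that $\Sigma$ avoids the vertices and cuts each cell it meets into two cells. The subsystem consists of the vertices in $R$. Every set of vertices of a triangulation arises in this way, as does every set of cubic lattice sites whose dual cubes are bounded by a surface. Each component of $\Sigma$, and each circle of $\partial\Sigma$, then meets at least two edges.

Every $\Sigma$ satisfies this condition for some lattice. To construct one, triangulate $M$ with $\Sigma$ as a subcomplex and insert a layer of prisms along $\Sigma$.

### B. Bulk and boundary diagnostics

Each diagnostic of Refs. [12, 13] has the form

$$
S_{BC}+S_{CD}-S_B-S_D, \tag{5}
$$

where $B$ and $D$ together shield $C$ from the rest of the lattice.

- For $\delta$, the solid torus $B$ encircles the ball $C$, and $D$ consists of two balls capping $C$.
- For $\Delta_\bullet$, this arrangement is halved by a physical boundary containing its axis.
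- For $\Delta_\circ$, it is halved by a physical boundary perpendicular to its axis.

The resulting interfaces are as follows.

| | $BC$ | $CD$ | $B$ | $D$ |
|---|---|---|---|---|
| $\delta$ | sphere | sphere | torus | two spheres |
| $\Delta_\bullet$ | disc | disc | annulus | two discs |
| $\Delta_\circ$ | disc | disc | annulus | sphere |

Because $C$ is shielded, each edge is cut equally often by the positive and negative terms of Eq. (5). Any contribution that is a sum over cut edges therefore cancels.

## V. Bulk entropy

We first describe the Schmidt decomposition. Everything in this section holds for both $M=S^3$ and $M=B^3$, and Lemmas 4–6 allow $\Sigma$ to meet $\partial M$.

A *marking* $\xi$ is a finite set of framed points on $\Sigma$, labeled by $\mathcal C$ in the interior and by $\mathcal X$ on $\partial\Sigma$. Strands are oriented out of $R$. A combination of diagrams in $R$ ending on $\xi$ is *null* if it evaluates to zero against every diagram in $R^c$. Let $V_R(\xi)$ be the space of such diagrams modulo null combinations. It does not depend on a lattice, and it is dual to $V_{R^c}(\xi)$.

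Gluing on a *collar diagram* in $\Sigma\times[0,1]$ maps $V_R(\xi)$ to $V_R(\xi')$. Collar diagrams can move and fuse marked points. Any marking is therefore isomorphic to a direct sum of markings by simple labels $\vec x$ on the cut edges of a given lattice.

Let $H_R(\vec x)$ be the Hilbert space of labelings of $\Gamma\cap R$ with cut labels $\vec x$. Identify each basis vector with its diagram times $\prod\sqrt{d_{x_e}}$, taken over uncut edges. Evaluation defines maps

$$
T_{\vec x}:H_R(\vec x)\to H_{R^c}(\vec x)^* .
$$

Diagrams on either side can be pushed onto the lattice, away from $\Sigma$ in cut cells and away from the centers of the other cells and faces. Hence $\mathrm{rank}\,T_{\vec x}=\dim V_R(\vec x)$. Equation (4) becomes $\psi\propto\bigoplus_{\vec x}\sqrt{w(\vec x)}\,T_{\vec x}$, where

$$
w(\vec x)=\prod_{\text{cut bulk edges}}\frac{d_{x_e}}{\mu_{\mathcal C}}\prod_{\text{cut boundary edges}}\frac{d_{x_e}}{\mu_{\mathcal X}} .
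$$

**Lemma 4 (Flatness and irreducibility).**

(a) All nonzero singular values of all the maps $T_{\vec x}$ are equal.

(b) A family of subspaces of the $V_R(\xi)$ that is stable under collar diagrams is either zero or everything.

*Proof.* See Appendix B. ∎

By part (a), there are orthogonal projectors $\Pi_{\vec x}$ of rank $\dim V_R(\vec x)$ such that

$$
\rho_R=\frac1r\bigoplus_{\vec x}w(\vec x)\,\Pi_{\vec x},\qquad r=\sum_{\vec x}w(\vec x)\dim V_R(\vec x). \tag{6}
$$

It remains to find these ranks. For this we use two consequences of part (b).

**Lemma 5 (Factorization and re-embedding).**

(a) For each component $\Sigma_i$ of $\Sigma$, let $R^{(i)}$ be the side of $\Sigma_i$ that agrees with $R$ near $\Sigma_i$. Then $\dim V_R(\xi)=\prod_i\dim V_{R^{(i)}}(\xi_i)$.

(b) Let $\tilde R$ be a region identified with $R$ by an orientation-preserving homeomorphism that respects the interface and the physical boundary. If every combination that is null in $\tilde R$ is null in $R$, then $V_{\tilde R}(\xi)\cong V_R(\xi)$.

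*Proof.* See Appendix B. ∎

### A. The connected $\mathcal S$-matrix

**Theorem 1 (Conjecture of Ref. [13]).** Let $\mathcal C$ be any unitary premodular category, and let $\lambda_c$ run over the eigenvalues of $\mathcal S_c^\dagger\mathcal S_c$. Then

$$
\sum_{c,\lambda_c}\frac{\lambda_c}{\mu_{\mathcal C}}\log\frac{\lambda_c}{d_c}=\log\mu_{\mathcal E}.
$$

*Proof.* By Lemma 2, every nonzero $\lambda_c$ equals $d_c\mu_{\mathcal E}$. The sum is therefore $(\mu_{\mathcal E}d_K/\mu_{\mathcal C})\log\mu_{\mathcal E}$, and $d_K=\mu_{\mathcal C}/\mu_{\mathcal E}$. ∎

### B. Closed interfaces

**Theorem 2 (Bulk spectrum).** Let $\Sigma$ be closed and cut $n$ edges. For a component of genus $g$ whose cut labels have tensor product $y$, set

$$
\gamma(g,0)=\log\mu_{\mathcal C}-g\log\frac{\mu_{\mathcal C}}{\mu_{\mathcal E}},\qquad N=\dim\mathrm{Hom}_{\mathcal C}(1,y\otimes K^{\otimes g}). \tag{7}
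$$

Let $\gamma_\Sigma$ be the sum of $\gamma$ over the components. The nonzero spectrum of $\rho_R$ consists, for each $\vec x$, of the value $e^{\gamma_\Sigma}w(\vec x)$ with multiplicity $\prod N$. Moreover,

$$
S_R=nS[\mathcal C]-\gamma_\Sigma,\qquad \delta=\log\mu_{\mathcal E}.
$$

**Examples.** For $\mathrm{Rep}(G)$ we have $K=1$, so every component contributes $-\log|G|$. For $\mathcal C_{28}$, any torus contributes $-\log2$, however it is knotted, and $\delta=\log2$.

The proof removes handles from $R$ one at a time.

**Lemma 6 (Handles).** Let $R$ have connected interface, and be obtained from a region $R_0$ by attaching a 1-handle in the interior of $M$.

(i) If the interface of $R_0$ is connected, then $V_R(\xi)\cong V_{R_0}(\xi,K)$, where $K$ labels one extra marked point.

(ii) If $R_0=R_1\sqcup R_2$ and $R_1$ does not meet $\partial M$, then

$$
V_R(\xi_1,\xi_2)\cong\bigoplus_{a\in\mathcal C}V_{R_1}(\xi_1,a)\otimes V_{R_2}(\xi_2,\bar a). \tag{8}
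$$

*Proof.* (i) Slide the feet of the handle together. Then $R$ is $R_0$ joined along a disc to a solid torus, which may be knotted and linked with $R_0$. Identify this torus with a thickened annulus whose framed core has self-linking number zero in $M$.

Fusing the strands through the disc writes every diagram in $R$ as a combination of diagrams $\alpha\cup f$. Here $\alpha$ lies in $R_0$ and has an extra simple leg $c$, and $f\in L_c$.

A transparent loop $z$ along the core can be unlinked and unknotted by crossing changes. These preserve the evaluation and change the framing by an even number. Since $\theta_z^2=1$, the loop contributes a factor $d_z$. Thus $\alpha\cup(f-P_cf)$ is null, and we obtain a surjection

$$
\bigoplus_c V_{R_0}(\xi,c)\otimes P_cL_c\longrightarrow V_R(\xi). \tag{9}
$$

Now let $\tilde R$ be $R_0$ joined to a small, flat, unknotted ring. Test $\alpha\cup f$ against a diagram $\beta$ in $R_0^c$ whose extra leg $c'$ ends on a ring $f'^\dagger$ linking the first one. By Eq. (2), the two linked rings form the morphism

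$$
\delta_{cc'}\,\frac{\sqrt{\mu_{\mathcal C}}}{d_c}\,\langle f',\mathcal S_cf\rangle\,\mathrm{id}_c .
$$

The whole diagram evaluates to this scalar times $\mathrm{ev}(\alpha\cup\beta)$. By Lemma 2, $\mathcal S_c$ is injective on $P_cL_c$. Hence (9) is injective for $\tilde R$.

It follows that a combination null in $\tilde R$ is represented by zero on the left of (9), and so is null in $R$. By Lemma 5(b), the map (9) is an isomorphism for $R$ as well. Since $\dim P_cL_c=\mathrm{rank}\,\mathcal S_c$, its left side is $V_{R_0}(\xi,K)$.

(ii) Fusing the strands through the handle shows that the right side of Eq. (8) surjects onto $V_R$. Form $\tilde R$ by shrinking $R_1$ into a small ball disjoint from $R_2$, and joining the two by a handle that crosses the surface of the ball once. The shrinking is an ambient isotopy of $R_1$ alone, so it does not change $V_{R_1}$.

Take diagrams $\beta_i$ in $R_i^c$, each with an extra simple leg $b$. We may draw $\beta_2$ outside the ball. We may also draw $\beta_1$ inside it, since its exterior part defines a functional on a morphism space of $\mathcal C$ and can be replaced by a single vertex. Join the two $b$ legs by a strand running alongside the handle.

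Pair this with $\alpha_1\otimes\alpha_2$ in summand $a$. Only the strands $a$ and $b$ cross the surface of the ball, so the result is

$$
\frac{\delta_{ab}}{d_a}\,\mathrm{ev}(\alpha_1\cup\beta_1)\,\mathrm{ev}(\alpha_2\cup\beta_2). \tag{10}
$$

This pairing is nondegenerate, so the surjection is injective for $\tilde R$. As in (i), Lemma 5(b) gives the same conclusion for $R$. ∎

*Proof of Theorem 2.* We first show that $\dim V_R(\xi)=\prod N$ for every marking. By Lemma 5(a), we may take $\Sigma$ connected. Exchanging $R$ and $R^c$ dualizes $y$, which leaves $N$ unchanged because $K$ is self-dual. We may therefore work on either side of $\Sigma$.

We use induction on $g$. A sphere bounds a ball, for which $V_R=\mathrm{Hom}(1,y)$.

For $g>0$ we use the loop theorem [20]. It states that a connected, two-sided, properly embedded surface whose fundamental group does not inject into that of $M$ has a compressing disc. This is an embedded disc that meets the surface exactly in its boundary curve, where that curve bounds no disc in the surface. Since $M$ is simply connected, the theorem applies to every connected interface other than a sphere or a disc.

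Take $R$ to be the side containing the compressing disc. Cutting along the disc exhibits $R$ as $R_0$ with a 1-handle attached.

- If the curve does not separate $\Sigma$, the genus drops by one, and Lemma 6(i) supplies the missing factor $K$.
- If it separates $\Sigma$, we obtain two closed surfaces of smaller genus, and at least one of $R_1,R_2$ misses $\partial M$. The claim follows from Lemma 6(ii) and the identity

$$
\sum_a\dim\mathrm{Hom}(1,U_1\otimes a)\,\dim\mathrm{Hom}(1,\bar a\otimes U_2)=\dim\mathrm{Hom}(1,U_1\otimes U_2). \tag{11}
$$

Next we evaluate $r$ in Eq. (6). Summing over a cut label with its weight replaces that label by $\Omega_{\mathcal C}$. By Eq. (1), each component contributes the coefficient of the unit in $\Omega_{\mathcal C}K^g=d_K^g\,\Omega_{\mathcal C}$. This is $d_K^g/\mu_{\mathcal C}$, so $r=e^{-\gamma_\Sigma}$.

If one label $x$ is held fixed instead, another $\Omega_{\mathcal C}$ on the same component absorbs it and produces a factor $d_x$. The label therefore has probability $d_x^2/\mu_{\mathcal C}$. Averaging $-\log(w/r)$ gives $S_R=nS[\mathcal C]-\gamma_\Sigma$. The table in Section IV then gives $\delta=\gamma(1,0)=\log\mu_{\mathcal E}$. ∎

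## VI. Boundary entropy

### A. Enriched boundaries

We now let the interface end on $\partial M$. For $Y\in\mathcal X$, define

$$
J(Y)=\bigoplus_{f\in\mathcal F}f^{\oplus\dim\mathrm{Hom}_{\mathcal X}(f,Y)} .
$$

Frobenius reciprocity gives $J(\bar Y)\cong\overline{J(Y)}$, and $J(f\otimes Y)\cong f\otimes J(Y)$ for $f\in\mathcal F$.

**Theorem 3 (Spectrum of any region).** Let $(\mathcal X,\Phi)$ be any boundary, and let $\Sigma$ cut $n$ bulk edges and $m$ boundary edges. Treat closed components as in Eq. (7). For a component of genus $g$ with $b\ge1$ boundary circles, let $y$ be the product of its bulk labels and $Y_j$ the ordered product of the labels on circle $j$. Set

$$
\gamma(g,b)=b\log\mu_{\mathcal X}-(b-1)\log\mu_{\mathcal F}-g\log\frac{\mu_{\mathcal C}}{\mu_{\mathcal E}},
$$

$$
N=\dim\mathrm{Hom}_{\mathcal F}\big(1,\ \Phi(y\otimes K^{\otimes g})\otimes J(Y_1)\otimes\dots\otimes J(Y_b)\big). \tag{12}
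$$

The nonzero spectrum of $\rho_R$ consists, for each $\vec x$, of the value $e^{\gamma_\Sigma}w(\vec x)$ with multiplicity $\prod N$. Moreover,

$$
S_R=nS[\mathcal C]+mS[\mathcal X]-\gamma_\Sigma. \tag{13}
$$

**Corollary (Boundary diagnostics).** For every boundary,

$$
\Delta_\bullet=\log\mu_{\mathcal F'},\qquad \Delta_\circ=\log\frac{\mu_{\mathcal C}}{\mu_{\mathcal F}} .
$$

For the boundary defined by an algebra $A$, with any multiplicities,

$$
\Delta_\bullet=\log\frac{\mu_{\mathcal C}\,d_{A_{\mathcal E}}}{d_A^2},\qquad \Delta_\circ=\log d_{A_{\mathcal E}} .
$$

**Examples.** For $\mathrm{Rep}(G)$ with boundary $\mathrm{Rep}(H)$, we find $\Delta_\bullet=\log|H|$ and $\Delta_\circ=\log(|G|/|H|)$. For $G=\mathbb Z_2$ these are the toric code values [12, 13]. For $\mathcal C_{28}$ with its exceptional algebra, $\Delta_\circ=\log2$ and $\Delta_\bullet=\log\frac{5+\sqrt5}2$, the value for Fibonacci anyons.

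The proof needs one more kind of handle.

**Lemma 7.** In the setting of Lemma 6, suppose that $R_0=R_1\sqcup R_2$ and that both interfaces meet $\partial M$. Then

$$
V_R(\xi_1,\xi_2)\cong\bigoplus_{f\in\mathcal F}V_{R_1}(\xi_1,f)\otimes V_{R_2}(\xi_2,\bar f),
$$

where $f$ and $\bar f$ label extra points on boundary circles.

*Proof.* We first replace $\mathcal C$ by $\mathcal F$. Applying $\Phi$ turns a diagram with bulk labels in $\mathcal C$ into one with bulk labels in $\mathcal F$, with the same evaluation.

Conversely, each of $R$, $R_1$, $R_2$ and their complements is connected and meets $\partial M$. Take an $\mathcal F$-diagram in such a region. Write each ribbon label as a summand of some $\Phi a$, and absorb the projectors into vertices. Then drag each bulk vertex, within the region, to $\partial M$, where it becomes a morphism of $\mathcal X$. The result is the image of a $\mathcal C$-diagram. So the spaces $V$ are the same for $\mathcal C$ and for $\mathcal F$, and we may assume that $\mathcal C=\mathcal F$ is a full subcategory of $\mathcal Z(\mathcal X)$.

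We now follow the proof of Lemma 6(ii). Each $R_i$ avoids a small half-ball on $\partial M$, so it can be shrunk into a half-ball. Form $\tilde R$ by placing $R_1$ and $R_2$ on opposite sides of a properly embedded disc, which the handle crosses once. Use test diagrams $\beta_1$ and $\beta_2$, one on each side, joined by a strand $b$. Add an $\Omega_{\mathcal X}$ loop along the rim of the disc, which lies in $\tilde R^c$.

The first side evaluates to some $t\in\mathrm{Hom}_{\mathcal X}(1,a\otimes\bar b)$. By Lemma 1(b), the loop projects $t$ into $\mathrm{Hom}_{\mathcal F}(1,a\otimes\bar b)$. This space is zero unless $a=b$, in which case it is spanned by the cup. The cap is a morphism of $\mathcal Z(\mathcal X)$ and slides across the loop. The coefficient of the cup is therefore $d_a^{-1}\mathrm{ev}(\alpha_1\cup\beta_1)$.

We recover the nondegenerate pairing (10), and Lemma 5(b) gives Eq. (8) with the sum taken over $\mathcal F$. Finally, slide the two extra marked points to boundary circles. ∎

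*Proof of Theorem 3.* By Lemma 5(a) and Theorem 2, it suffices to prove Eq. (12) for a connected interface with $b\ge1$. The formula is unchanged when the two sides are exchanged. We use induction on $2g+b$.

A disc cuts off a half-ball, for which $V_R=\mathrm{Hom}_{\mathcal X}(1,\Phi y\otimes Y_1)$. This agrees with Eq. (12).

Any other interface has a compressing disc. Neither piece of a separating compression is a sphere, so compression always lowers $2g+b$ on each resulting component. There are three cases.

- The curve does not separate. Lemma 6(i) supplies a factor $K$.
- The curve separates and one piece is closed. Apply Lemma 6(ii) and Eq. (7). The sum over $a$ transfers the object $y\otimes K^{\otimes g}$ of the closed piece to the other piece.
- The curve separates and both pieces have boundary. Apply Lemma 7, move $f$ and $\bar f$ outside $J$, and use Eq. (11) in $\mathcal F$.

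Each case gives Eq. (12).

In the sum defining $r$, every $Y_j$ is replaced by $\Omega_{\mathcal X}$, and

$$
J(\Omega_{\mathcal X})=\sum_{f\in\mathcal F}\frac{d_f}{\mu_{\mathcal X}}f=\frac{\mu_{\mathcal F}}{\mu_{\mathcal X}}\,\Omega_{\mathcal F}.
$$

By Eq. (1), the component contributes $d_K^g(\mu_{\mathcal F}/\mu_{\mathcal X})^b/\mu_{\mathcal F}=e^{-\gamma(g,b)}$.

A fixed bulk label is absorbed by $\Omega_{\mathcal F}$, and a fixed boundary label by another $\Omega_{\mathcal X}$ on its circle. Their probabilities are therefore $d_x^2/\mu_{\mathcal C}$ and $d_x^2/\mu_{\mathcal X}$. Equation (13) now follows from Eq. (6). ∎

*Proof of the Corollary.* The table in Section IV gives

$$
\Delta_\bullet=\gamma(0,2)=\log\frac{\mu_{\mathcal X}^2}{\mu_{\mathcal F}},\qquad 
\Delta_\circ=\gamma(0,2)+\gamma(0,0)-2\gamma(0,1)=\log\frac{\mu_{\mathcal C}}{\mu_{\mathcal F}} .
$$

The stated forms follow from Eq. (3), Lemma 3 and $\mu_{\mathcal X}=\mu_{\mathcal C}/d_A$. ∎

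### B. Algebra boundaries with dangling edges

Reference [13] keeps labels from $\mathcal C$ on boundary edges, and lets strings end on dangling $A$ legs. This choice gives the same constant terms.

A vertex with a dangling leg has the space $\mathrm{Hom}_{\mathcal C}(1,y\otimes A)\cong\mathrm{Hom}_{\mathcal X}(1,\Phi y)$, and this isomorphism is unitary up to a fixed scale. Decompose each boundary label $\Phi x$ into simple modules $s$, with multiplicity index $i$. The state becomes Eq. (4), with the additional vector

$$
\sum_{x,i}\sqrt{\frac{d_x}{d_Ad_s}}\;|x,i\rangle|x,i\rangle
$$

shared between the ends of each boundary edge labeled $s$. This is a unit vector, because $s$ has dimension $d_Ad_s$ as an object of $\mathcal C$.

On an uncut edge, adding this vector is an isometry within one side. On a cut edge, it changes the weight $d_s/\mu_{\mathcal X}$ to $d_x/\mu_{\mathcal C}$, and $x$ occurs with probability $d_x^2/\mu_{\mathcal C}$. Hence Eq. (13) holds with $S[\mathcal X]$ replaced by $S[\mathcal C]$, and the Corollary is unchanged.

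## VII. Remarks

We have found the entanglement spectrum of Walker-Wang ground states for regions of any topology. The constant term depends only on the genus and the number of boundary circles of each interface component. For a closed interface with $b_0$ components and Euler characteristic $\chi$,

$$
\gamma_\Sigma=b_0\log\mu_{\mathcal E}+\frac\chi2\log\frac{\mu_{\mathcal C}}{\mu_{\mathcal E}} .
$$

This has the form obtained in Ref. [9]. For these models, its independence of the embedding is now proved.

The Corollary also gives the magnitudes of the Kim-Brown diagnostics a meaning. The number $e^{\Delta_\bullet}$ is the squared total quantum dimension of the boundary particles, so $\Delta_\bullet$ vanishes exactly when all of them are trivial. By Lemma 3, $e^{\Delta_\circ}$ is the total dimension, with multiplicity, of the bulk particles that condense. Thus $\Delta_\circ$ vanishes exactly when $\Phi$ is fully faithful.

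Our results concern fixed-point wavefunctions, and do not address spurious contributions elsewhere in the phase. The proof also uses the uniqueness of the ground state. Regions that wrap noncontractible cycles of other 3-manifolds remain to be treated.

## Appendix A: Algebraic lemmas

**Proof of Lemma 2.** Applying the trap to $\mathcal S_c^\dagger\mathcal S_c$ is due to Ref. [13]. The additional step is to recognize the result as loop insertion.

Let $G^z_{a'a}:a\otimes\bar a\to a'\otimes\bar a'$ be the planar H-shaped diagram with rung $z$. Its two vertices are $\phi$ and $\phi^\dagger$, summed over a basis that is orthonormal for the trace. Fusing a $z$ loop into the $a$ ring gives

$$
m_zf=\sum_{a'}d_{a'}G^z_{a'a}f,\qquad 
\langle f',m_zf\rangle=\frac1{\sqrt{d_c}}\,\mathrm{tr}(f'^\dagger G^z_{a'a}f), \tag{A1}
$$

for $f$ in summand $a$ and $f'$ in summand $a'$.

Summing over an orthonormal basis of $L_c$ in Eq. (2) gives

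$$
\langle\mathcal S_cf',\mathcal S_cf\rangle=\sqrt{d_c}\sum_b\frac{d_b}{\mu_{\mathcal C}}\,\mathrm{tr}\big(f'^\dagger\kappa_{ba'}^\dagger\kappa_{ba}f\big).
$$

In $\kappa_{ba'}^\dagger\kappa_{ba}$, the $b$ strands close into a ring around the $a$ cap and the $a'$ cup. By Lemma 1(a), the sum over $b$ projects these two strands onto their transparent fusion channels:

$$
\sum_b\frac{d_b}{\mu_{\mathcal C}}\,\kappa_{ba'}^\dagger\kappa_{ba}=\sum_{z\in\mathcal E}d_z\,G^z_{a'a}.
$$

Comparing with Eq. (A1), we obtain $\mathcal S_c^\dagger\mathcal S_c=d_c\sum_{z\in\mathcal E}d_zm_z=d_c\mu_{\mathcal E}P_c$.

In particular, $\mathrm{rank}\,\mathcal S_c=\mathrm{Tr}\,P_c$. Decomposing each $a\otimes\bar a$ into simple objects gives

$$
\sum_cd_c\,\mathrm{Tr}_{L_c}m_z=\sum_ad_a\,\mathrm{tr}\,G^z_{aa}.
$$

The diagram $\mathrm{tr}\,G^z_{aa}$ consists of two loops joined by a single $z$ strand, so it vanishes unless $z=1$. For $z=1$, the operator $d_aG^1_{aa}$ is the identity, and the sum is $\mu_{\mathcal C}$. Hence $d_K=\sum_cd_c\mathrm{Tr}\,P_c=\mu_{\mathcal C}/\mu_{\mathcal E}$.

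Finally, rotating the diagram in Eq. (2) by $\pi$ identifies $\mathcal S_{\bar c}$ with the transpose of $\mathcal S_c$. Their ranks agree, so $K$ is self-dual. ∎

**Proof of Lemma 3.** Multiplication by $\sum_a\Phi a$ on the fusion ring of $\mathcal F$ has strictly positive matrix entries. Both $\Phi(\Omega_{\mathcal C})$ and $\Omega_{\mathcal F}$ are positive eigenvectors, and both have quantum dimension one. By the Perron-Frobenius theorem they are equal. Comparing coefficients of the unit gives

$$
\frac{\mu_{\mathcal C}}{\mu_{\mathcal F}}=\sum_{a\in\mathcal C}d_a\dim\mathrm{Hom}_{\mathcal Z(\mathcal X)}(1,\Phi a).
$$

Suppose that $\epsilon:1\to\Phi a$ is a nonzero morphism of $\mathcal Z(\mathcal X)$. A $\Phi(\Omega_{\mathcal C})$ ring around $\Phi a$ slides off over $\epsilon$, so it does not act as zero. By Lemma 1(a), $a\in\mathcal E$. This proves the first claim.

For an algebra boundary, let $z\in\mathcal E$ and $\epsilon\in\mathrm{Hom}_{\mathcal X}(1,\Phi z)$. Since $z$ is transparent, the half-braiding of $\Phi z$ past $\Phi b$ is the inverse of the half-braiding of $\Phi b$ past $\Phi z$. The latter is natural in $\epsilon$. So $\epsilon$ commutes with the half-braiding past each $\Phi b$, and therefore past every summand of one.

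These summands exhaust $\mathcal X$, so $\epsilon$ is a morphism of $\mathcal Z(\mathcal X)$. Thus

$$
\mathrm{Hom}_{\mathcal Z(\mathcal X)}(1,\Phi z)=\mathrm{Hom}_{\mathcal X}(1,\Phi z)\cong\mathrm{Hom}_{\mathcal C}(\bar z,A),
$$

and the sum equals $d_{A_{\mathcal E}}$. ∎

## Appendix B: Lemmas on the Schmidt decomposition

**Proof of Lemma 4.** We use halves of plaquette operators. Related operators on a cut appear in the boundary algebras of Ref. [6].

Extend $H_R$ and $T$ to non-simple cut labels by orthogonal direct sums. A morphism applied to a cut leg then acts on $H_R$ and on $H_{R^c}^*$. This action respects adjoints and commutes with $T$.

Let $p$ be a face cut by $\Sigma$. Its perimeter has two cut edges, joined by one path in $R$ and one path in $R^c$. Let $a$ be a simple object of $\mathcal X$ if $p\subset\partial M$, and of $\mathcal C$ otherwise. Define two operators on $H_R$.

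- The operator $u_{p,a}$ adds an $a$ strand lying in $p$ along the path in $R$. It changes the two cut labels from $(x,x')$ to $(x\otimes a,\bar a\otimes x')$.
- The operator $v_{p,a}$ changes the labels back, by joining the two $a$ ends along the same path.

These operators are mutually adjoint. To check this, fuse the strand into each uncut edge of the path using

$$
\mathrm{id}_{y\otimes a}=\sum_{y',\phi}d_{y'}\,\phi\phi^\dagger,
$$

where $\phi$ runs over a trace-orthonormal basis of $\mathrm{Hom}(y',y\otimes a)$. Basis vectors carry a factor $\sqrt{d_y}$, so each such edge contributes $\sqrt{d_yd_{y'}}$ to a matrix element of $u_{p,a}$. Each vertex contributes a closed diagram formed from its old label, the adjoint of its new label, and the adjacent $\phi$'s. The reversed matrix element of $v_{p,a}$ has the same edge factors and the mirror images of these vertex diagrams. Mirror images have conjugate values, so $v_{p,a}=u_{p,a}^\dagger$.

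On $H_{R^c}^*$, let $u_{p,a}$ act as the transpose of the joining operator of $R^c$, and $v_{p,a}$ as the transpose of its adding operator. These are again mutually adjoint.

A strand that is about to be pulled across $p$ can first be stretched along either of the two paths. The pull replaces it by a strand along the other path. Invariance under pulling across $p$ is therefore equivalent to

$$
Tu_{p,a}=u_{p,a}T,\qquad Tv_{p,a}=v_{p,a}T. \tag{B1}
$$

Now let $T'$ be any family of maps that commutes with morphisms on the cut legs, satisfies Eq. (B1), and obeys

$$
\ker T'\supseteq\ker T,\qquad \mathrm{im}\,T'\subseteq\mathrm{im}\,T .
$$

The first inclusion gives invariance across faces inside $R$, and the second gives invariance across faces inside $R^c$. By (U), $T'$ is a multiple of $T$, with one constant for all $\vec x$.

(a) The operators in Eq. (B1) are closed under adjoints, so $T^\dagger$ also intertwines them. Thus $T'=TT^\dagger T$ meets the conditions above, and $TT^\dagger T=\nu T$ for some $\nu$. Every nonzero singular value equals $\sqrt\nu$.

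(b) Take a stable family of subspaces, and let $W\supseteq\ker T$ be its preimage in $H_R$. The operators $u_{p,a}$ and $v_{p,a}$, and the morphisms on cut legs, act on $V_R$ as collar diagrams. They therefore preserve $W$. Since they are closed under adjoints, they commute with the orthogonal projector $Q$ onto $W^\perp$.

Hence $T'=TQ$ meets the conditions above, and $TQ=\nu'T$ for some $\nu'$. If the family is nonzero, applying this to a vector in $W\setminus\ker T$ gives $\nu'=0$. Then $W^\perp\subseteq\ker T\subseteq W$, so $W$ is everything. ∎

**Proof of Lemma 5.** (a) Each component of $\Sigma$ separates $M$, so the pieces of $M\setminus\Sigma$ form a tree. Choose a leaf $R_1$. After exchanging $R$ and $R^c$ if necessary, we may write $R=R_1\sqcup R_2$.

A combination that is null in $R_1$ or in $R_2$ remains null in $R$. So there is a surjection $V_{R_1}\otimes V_{R_2}\to V_R$, and its kernel is stable under collar diagrams on each factor.

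Sum each factor over the simple labels of its cut edges. By Lemma 4(b), these finite-dimensional spaces are irreducible under collar diagrams. By Burnside's theorem, collar diagrams then realize all linear maps on each factor, so the tensor product is irreducible too. The kernel does not contain the empty diagram, and is therefore zero. Induction on the number of components completes the proof.

(b) The hypothesis gives a surjection $V_{\tilde R}\to V_R$ that commutes with collar diagrams. Its kernel does not contain the empty diagram, so it vanishes by Lemma 4(b). ∎
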